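\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tr}[1]{\underline{#1}}
\newcommand{\bt}[1]{\overline{#1}}
\newcommand{\rb}[1]{{#1}_{\downarrow}}
\newcommand{\es}[2]{[#1{\leftarrow}#2]}
\newcommand{\is}[2]{\{#1{\leftarrow}#2\}}
\newcommand{\pl}[1]{\langle #1\rangle}
\newcommand{\hole}{\langle\cdot\rangle}
\newcommand{\fv}[1]{\mathsf{fv}(#1)}
\newcommand{\dom}[1]{\mathsf{dom}(#1)}
\newcommand{\ite}[3]{\mathsf{if}\,#1\,\mathsf{then}\,#2\,\mathsf{else}\,#3}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\lift}{\mathsf{ift}}
\newcommand{\liff}{\mathsf{iff}}
\newcommand{\life}{\mathsf{ife}}
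\newcommand{\lape}{\mathsf{@e}}
\newcommand{\subv}{\mathsf{sub}_{\mathit{var}}}
\newcommand{\subl}{\mathsf{sub}_{l}}
\newcommand{\subi}{\mathsf{sub}_{\mathsf{if}}}
\newcommand{\sea}{\mathsf{sea}}
\newcommand{\mach}{\rightsquigarrow}
\newcommand{\np}{|\rho|_{\mathsf p}}

\title{Crumbling Machines, One Round at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crumbling names the intermediate results of a $\lambda$-term and lists them in
order of evaluation. Accattoli, Condoluci, Guerrieri, and Sacerdoti Coen proved
that machines running on such lists implement call-by-value evaluation step for
step, on closed and on open terms, in time linear in the number of steps and in
the size of the initial term.

We give a simpler proof, for the same translation and the same machines. The
observation is that, every four transitions at most, the machine either halts or
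is back to the translation of a term followed by an evaluated environment. One
induction on that term yields both the simulation and the bound on
substitutions. Contexts of the machine are never decoded, and the closed case is
an instance of the open one.
\end{abstract}

\section{Introduction}

The subject of this paper is the correctness of \emph{crumbling} machines.
Crumbling flattens a $\lambda$-term by naming its intermediate results. For
instance, $zzz$ becomes $(xz,\es x{zz})$, where the entry $\es x{zz}$ is a
$\mathsf{let}$-binding. Entries are listed in evaluation order, so a machine can
find its redexes by scanning the list from right to left.

Accattoli, Condoluci, Guerrieri, and Sacerdoti Coen~\cite{ACGS} introduced two
such machines for a call-by-value calculus with conditionals and errors: the
Crumble GLAM for closed terms, and the Open Crumble GLAM for arbitrary ones.
Their main result has two parts.
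\begin{itemize}
\item \emph{Implementation}: once states are read back to terms, the principal
transitions of the machine are exactly the steps of right-to-left evaluation,
and the other transitions change nothing.
\item \emph{Bilinearity}: an execution from a term $t$ with $n$ principal
transitions costs $O((n+1)\cdot|t|)$ on a random access machine (RAM).
\end{itemize}

\paragraph{Contextual Decoding.}
The difficulty is to show that the redex fired by the machine occurs exactly
once in the term represented by the state, and at the position selected by the
strategy. The proof in~\cite{ACGS} reads back the part of the state that
surrounds the redex. Read-back unfolds sharing, so it may duplicate or erase the
hole. One therefore proves that contexts of translated terms read back to
evaluation contexts. This property, \emph{contextual decoding}, is not preserved
by transitions, and a weaker form of it has to be found and proved invariant.

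\paragraph{This Paper.}
We prove both parts without decoding contexts. The machine keeps returning to
states of the form $\tr u\,e$, where $\tr u$ is literally the translation of a
term and $e$ is already evaluated. On such a state one can reason by induction
on $u$, and the induction has two cases, because the translation can be written
with two clauses.

\subsection{Content of the Paper}

\paragraph{Rounds.}
The centre of the proof is Lemma~\ref{l:round}. From a non-final state
$\tr u\,e$, with $u$ not a value, the machine performs a \emph{round}: at most
one substitution, one principal transition, and at most two more substitutions.
The round simulates one step of the calculus, and ends in a state that is final
or again of this form. The simulation follows, and so does the bound $3n+1$ on
the number of substitutions (the bound in~\cite{ACGS} is $3n+2$).

\paragraph{What Disappears.}
The following parts of the original argument are not needed here.
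\begin{enumerate}
\item The read-back of machine contexts, with its plugging and composition
lemmas.
\item Contextual decoding, and the weak contextual decoding invariant.
\item The lemmas that transport evaluation steps along substitutions. These are
delicate on open terms, where they fail for some steps.
\item The separate count of renaming transitions, which traces each of them to
a static, copied, or created variable entry.
\item The separate development for closed terms.
\end{enumerate}

\paragraph{What Remains.}
We still need the elementary facts about the machine: names do not clash, bodies
are only copied, substitutions preserve the read-back, and final states are the
evaluated ones. These facts, the definitions, and the use of a pointer to search
for redexes all come from~\cite{ACGS}. We prove everything that we use. Proofs
omitted from the body are in the appendix. Appendix~\ref{app:comments} explains
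how we read two side conditions of~\cite{ACGS}.

\subsection{Related Work}

\paragraph{Crumbling Machines.}
The later proofs that we know of keep an invariant about decoded prefixes of the
state. Accattoli, Condoluci, and Sacerdoti Coen~\cite{SCAM}, on their way to
strong evaluation, use \emph{pristine} environments, whose prefixes read back to
an open context around the next bound variable. Pizzo and Sacerdoti
Coen~\cite{PS} study a finer crumbling of closed pure terms, which needs no
substitution transitions. They too derive the projection of principal
transitions from a contextual decoding invariant. The machine of Accattoli,
Sacerdoti Coen, and Wu~\cite{ASW} implements a calculus whose terms are already
flat, which is a different problem.

\paragraph{Administrative Steps.}
Our second translation clause is, for contexts of depth one, the rule by which
Flanagan, Sabry, Duba, and Felleisen~\cite{FSDF} name a subterm in evaluation
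position. Getting back to the image of a translation after some administrative
steps is the idea behind Plotkin's colon translation~\cite{Plotkin}. Reasoning
on source terms is also common in compiler verification, as in Leroy and
Grall~\cite{LG}; Kunze, Smolka, and Forster~\cite{KSF} compare this style with
proofs that decode states. Our contribution is the round lemma, which makes this
style work for crumbling and still accounts for every reachable state.

\paragraph{Implementation and Cost.}
The format of the implementation theorem is due to Accattoli and
Guerrieri~\cite{AG}. Bounding the cost of a transition through a subterm
invariant is standard, see Accattoli, Barenbaum, and Mazza~\cite{ABM}.

\section{The Conditional Fireball Calculus}
\label{s:calculus}

The fireball calculus~\cite{PR,GL,AS} extends Plotkin's call-by-value calculus
to open terms. We use the version with conditionals of~\cite{ACGS}.
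\[
\begin{array}{rrcl}
\textsc{Terms} & t,u,s &::=& v \mid tu \mid \ite tus\\
\textsc{Values} & v &::=& x \mid p\\
\textsc{Practical values} & p &::=& \lambda x.t \mid \true\mid\false\mid\err\\
\textsc{Fireballs} & f &::=& v\mid i\\
\textsc{Inert terms} & i &::=& x\,f\mid i\,f\mid \ite xtu\mid \ite itu\\
\textsc{Right contexts} & R &::=& \hole\mid tR\mid Rf\mid \ite Rtu
\end{array}
\]
Terms are taken up to $\alpha$-equivalence, $t\is xu$ is capture-avoiding
substitution, and $|t|$ is the number of nodes of $t$. The \emph{head} of $tu$
and of $\ite tus$ is $t$. By the grammar, an application or a conditional is a
fireball exactly when its head is a non-practical fireball and its argument, if
it has one, is a fireball.

\paragraph{Evaluation.}
The root rules are:
\[
\begin{array}{rlll}
(\lambda x.t)f &\mapsto_\beta& t\is xf\\
\ite\true tu &\mapsto_{\lift}& t\\
\ite\false tu &\mapsto_{\liff}& u\\
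\ite ptu &\mapsto_{\life}& \err &\text{if $p$ is an abstraction or $\err$}\\
p\,f &\mapsto_{\lape}& \err &\text{if $p\in\{\true,\false,\err\}$.}
\end{array}
\]
A \emph{step} with label $a$ is $R\pl t\to_a R\pl u$, where $t\mapsto_a u$. A
\emph{derivation} is a sequence of steps, and a term is \emph{normal} if it has
no step.

\begin{lemma}[Determinism of evaluation]
\label{l:calculus}
Fireballs are normal, and every term has at most one step.
\end{lemma}

\section{Rounds, Informally}
\label{s:informal}

Consider the translation $\tr{zzz}=(xz,\es x{zz})$ followed by an evaluated
environment $e$. The machine looks at $\es x{zz}$ first. Three examples show
what can happen; they are the three branches of the inductive case of our proof.
We write $\bt v$ for the crumbled form of a value $v$.

\paragraph{The entry is already evaluated.}
If $e$ is empty, then $zz$ is inert. Without any transition, we can read the
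state as $\tr{xz}$ followed by the evaluated environment $\es x{zz}$. The term
has become smaller.

\paragraph{The entry finishes.}
Let $I=\lambda y.y$ and $e=\es z{\bt I}$. The machine fetches the function,
calls it, and replaces two variables by their values:
\[
\begin{array}{lllll}
\tr{zzz}\,e &\mach_{\subl}& (xz,\es x{\bt Iz}\,e)
 &\mach_\beta& (xz,\es xy\es yz\,e)\\
&\mach_{\subv}& (xz,\es xy\es y{\bt I}\,e)
 &\mach_{\subv}& (xz,\es x{\bt I}\es y{\bt I}\,e).
\end{array}
\]
The result is again $\tr{xz}$ followed by an evaluated environment.

\paragraph{The entry continues.}
Let $\delta=\lambda y.yy$ and $e=\es z{\bt\delta}$. Then
\[
\tr{zzz}\,e\ \mach_{\subl}\mach_\beta\mach_{\subv}\
(xz,\es x{yy}\es y{\bt\delta}\,e)\ =\ \tr{yyz}\,\es y{\bt\delta}\,e.
\]
The machine has placed the body $yy$ exactly where the translation of $yyz$
would have placed it.

\section{The Crumbling Transformation}
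\label{s:crumbling}

\paragraph{Crumbled forms.}
The syntax of the machine is:
\[
\begin{array}{rrcl}
\textsc{Crumbled values} & w &::=& x\mid\lambda x.c\mid\true\mid\false\mid\err\\
\textsc{Bites} & b &::=& w\mid ww'\mid\ite wcd\\
\textsc{Environments} & e &::=& \epsilon\mid e\es xb\\
\textsc{Crumbles} & c,d &::=& (b,e)
\end{array}
\]
A crumbled value is \emph{practical} if it is not a variable. In all three forms
of bite, $w$ is the \emph{head}. The \emph{bodies} of a term or crumble are the
bodies of its abstractions and the branches of its conditionals, at any depth.

An \emph{entry} $\es xb$ binds the name $x$ in the part of its crumble that lies
to its left; this determines the free variables $\fv c$. Crumbles are not taken
up to $\alpha$-equivalence. The set $\dom e=\dom{(b,e)}$ collects the names of
the entries in the list $e$, and $e(x)$ is the bite of the leftmost one named
$x$. The size of a crumble counts its term constructors and its entries.

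For $d=(b,e)$ we abbreviate
\[
d\,e' := (b,e\,e') \qquad\text{and}\qquad \es xd := \es xb\,e.
\]
So $c\es xd$ is a crumble with a flat environment, and
$(c\es xd)\,e'=c\es x{d\,e'}$. The \emph{suffixes} of $c$ are $c$ itself and the
crumbles $d$ such that $c=c'\es xd$ for some $c'$ and $x$.

\paragraph{The translation.}
We use two auxiliary notions:
\[
\begin{array}{rrcl}
\textsc{Flat terms} & r &::=& v\mid vv'\mid\ite vtu\\
\textsc{Frames} & F &::=& t\hole\mid\hole v\mid\ite\hole tu
\end{array}
\]
A term that is not flat is $F\pl s$ for a unique frame $F$ and non-value $s$.
Both $s$ and $F\pl x$ are then smaller non-values. The translation is:
\begin{align}
\tr r &:= (\bt r,\epsilon), \tag{T1}\label{T1}\\
\tr{F\pl s} &:= \tr{F\pl x}\,\es x{\tr s}
\qquad\text{($s$ not a value)}, \tag{T2}\label{T2}
\end{align}
where in~\eqref{T2} no name of $\{x\}\cup\dom{\tr s}$ is free in $F$. The bite
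$\bt r$ is $r$ itself for variables and constants, and otherwise
\[
\bt{\lambda x.t}:=\lambda x.\tr t,\qquad
\bt{vv'}:=\bt v\;\bt{v'},\qquad
\bt{\ite vtu}:=\ite{\bt v}{\tr t}{\tr u}.
\]
Expanding $r$ and $F$ gives the six clauses of~\cite{ACGS}. We write $\tr t$ for
\emph{any} crumble obtained by these clauses. The side condition only forbids
captures. Hence renaming bound or free names to distinct fresh ones turns a
translation into a translation, of a term of the same size.

\paragraph{Read-back.}
An environment $e=\es{x_1}{b_1}\cdots\es{x_n}{b_n}$ denotes the substitution
\[
\sigma_e:=\is{x_1}{\rb{(b_1)}}\cdots\is{x_n}{\rb{(b_n)}},
\]
composed from left to right. Here $\rb b$ is obtained by reading back the
crumbles inside $b$, and $\rb{(b,e)}:=\rb b\sigma_e$. Directly from the
definition, $\rb{(c\,e)}=\rb c\sigma_e$, read-back ignores the choice of bound
names, and it creates no free variables.

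\begin{lemma}[Properties of the translation]
\label{l:translation}\leavevmode
\begin{enumerate}
\item \emph{Frames}: if $\rb c=F\pl x$ and no name of $\{x\}\cup\dom d$ is free
in $F$, then $\rb{(c\es xd)}=F\pl{\rb d}$.
\item \emph{Inverse}: $\rb{\tr t}=t$ and $\fv{\tr t}=\fv t$.
\item \emph{Shape}: $\tr t$ has fewer than $|t|$ entries and size less than
$3|t|$. Its bodies are translations of subterms of $t$.
\end{enumerate}
\end{lemma}

\section{The Open Case}
\label{s:open}

In this section $t$ is a fixed, possibly open, initial term.

\subsection{The Open Crumble GLAM}

\paragraph{Evaluated crumbles.}
A crumble is \emph{evaluated} if each of its suffixes $(b,e)$ satisfies:
\begin{equation}
\text{$\rb{(b,e)}$ is a fireball, and if it is a practical value then so is $b$.}
\tag{E}\label{E}
\end{equation}
An environment is \emph{evaluated} if it is empty or is $\es xd$ with $d$
evaluated. These are the $f$-crumbles and $f$-environments of~\cite{ACGS}.

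\paragraph{Transitions.}
In the following root transitions $e$ must be evaluated.
\[
\begin{array}{rlll}
((\lambda x.c)w,e) &\mapsto_\beta& c'\es yw\,e
 &\text{$\lambda y.c'$ a fresh copy of $\lambda x.c$}\\
(\ite\true cd,e) &\mapsto_{\lift}& c\,e\\
(\ite\false cd,e) &\mapsto_{\liff}& d\,e\\
(\ite wcd,e) &\mapsto_{\life}& (\err,e)&\text{$w$ an abstraction or $\err$}\\
(ww',e) &\mapsto_{\lape}& (\err,e)& w\in\{\true,\false,\err\}\\[4pt]
(x,e) &\mapsto_{\subv}& (e(x),e)&\text{$e(x)$ a practical value}\\
(xw,e) &\mapsto_{\subl}& (e(x)\,w,e)&\text{$e(x)$ a practical value}\\
(\ite xcd,e) &\mapsto_{\subi}& (\ite{e(x)}cd,e)&\text{$e(x)$ a practical value}
\end{array}
\]
A \emph{transition} $\mach_a$ applies $\mapsto_a$ to a suffix of the state. The
first five kinds are \emph{principal}; the last three are \emph{substitutions},
or \emph{overhead} transitions. A crumble with no transition is \emph{final}.

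Call \emph{exposed} the names of the entries that are not under an abstraction,
including entries in branches. A \emph{fresh copy} of $\lambda x.c$ is obtained
by $\alpha$-renaming $x$, the exposed names of $c$, and possibly other bound
names, to pairwise distinct names that neither occur in the state nor are free
in $t$.

The \emph{initial state} is a translation $\tr t$ whose entries have pairwise
distinct names, not occurring in $t$. An \emph{execution} is a sequence of
transitions; it is \emph{maximal} if it is infinite or ends in a final crumble.
We write $\np$ for the number of principal transitions of an execution $\rho$.
A crumble is \emph{reachable} if some execution from the initial state ends in
it.

\begin{proposition}[Harmony]
\label{p:harmony}
Let $e$ be an evaluated environment.
\begin{enumerate}
\item \emph{Values}: $v\sigma_e$ is a fireball for every value $v$. Moreover,
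$x\sigma_e$ is a practical value if and only if $e(x)$ is defined and is a
practical value.
\item \emph{Root}: if $(b,e)$ is evaluated then no root rule applies to it.
Otherwise exactly one does.
\item \emph{States}: evaluated crumbles are final. Any other crumble has exactly
one transition, up to the choice of fresh names, and this transition rewrites
its shortest non-evaluated suffix.
\end{enumerate}
\end{proposition}

Point 3 gives \emph{locality}: as long as $d$ is not evaluated, the transitions
of $c\es xd$ are transitions of $d$, and leave $c$ untouched.

\subsection{The Implementation Theorem}

\paragraph{Names and bodies.}
A crumble $c$ is \emph{regular} if:
\begin{itemize}
\item[(N)] $\fv c\subseteq\fv t$, and the exposed names of $c$ are pairwise
distinct and not in $\fv t$;
\item[(B)] every body of $c$ is a translation $\tr s$ with $|s|\le|t|$.
\end{itemize}
Condition (N) says in particular that, whenever $c\,e$ is regular,
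\begin{equation}
\fv c\subseteq\dom e\cup\fv t
\qquad\text{and}\qquad
\dom c\cap(\dom e\cup\fv t)=\emptyset.
\tag{S}\label{S}
\end{equation}

\begin{lemma}[Regularity]
\label{l:regular}\leavevmode
\begin{enumerate}
\item \emph{Preservation}: the initial state is regular, suffixes of regular
crumbles are regular, and transitions preserve regularity.
\item \emph{Transparency}: a substitution transition from a regular crumble does
not change its read-back.
\end{enumerate}
\end{lemma}

\paragraph{Rounds.}
A \emph{round} with label $a$ is an execution made of, in this order, at most
one $\subl$ or $\subi$ transition, one principal transition with label $a$, and
at most two $\subv$ transitions.

\begin{lemma}[Round]
\label{l:round}
Let $u$ be a non-value and $e$ an evaluated environment such that $\tr u\,e$ is
regular and not evaluated. Every maximal execution from $\tr u\,e$ begins with a
round $\tr u\,e\mach^+c\,e$, with some label $a$, such that:
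\begin{enumerate}
\item \emph{Simulation}: $\rb{(\tr u\,e)}\to_a\rb{(c\,e)}$.
\item \emph{Return}: either $c\,e$ is evaluated, or $c=\tr{u'}\,e'$ where $u'$
is a non-value and $e'e$ is evaluated.
\end{enumerate}
\end{lemma}

The proof (Appendix~\ref{app:round}) is an induction on $|u|$. For~\eqref{T1}
one runs the machine. For~\eqref{T2} one follows the three examples of
Sect.~\ref{s:informal}.

If $t$ is a value, then the initial state is evaluated. Otherwise it is
$\tr t\,\epsilon$ with $t$ a non-value, and the return property lets us apply
the lemma again and again, until an evaluated crumble is reached, if one ever
is. This proves the following.

\begin{corollary}[Executions are made of rounds]
\label{c:rounds}
Every maximal execution from the initial state is a finite or infinite sequence
of rounds. Each of them reads back to one step, with the label of the round.
\end{corollary}

\begin{theorem}[Implementation]
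\label{t:implementation}
Let $c$ be a reachable crumble.
\begin{enumerate}
\item \emph{Initialization}: $\rb{\tr t}=t$.
\item \emph{Principal projection}: if $c\mach_a d$ is principal, then
$\rb c\to_a\rb d$.
\item \emph{Overhead transparency}: if $c\mach_a d$ is a substitution, then
$\rb c=\rb d$.
\item \emph{Determinism}: $\mach$ is deterministic, up to the choice of fresh
names.
\item \emph{Halt}: if $c$ is final, then $\rb c$ is normal.
\item \emph{Overhead termination}: there is no infinite sequence of
substitutions.
\end{enumerate}
Moreover, every execution $\rho:\tr t\mach^*c$ reads back to a derivation
$t\to^*\rb c$ of length $\np$. Conversely, for every derivation $t\to^*u$ of
length $n$ there is an execution $\rho:\tr t\mach^*c$ with $\rb c=u$ and
$\np=n$.
\end{theorem}

\subsection{Complexity}

Let $\rho$ be a finite execution from the initial state.

\paragraph{Number of substitutions.}
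By Corollary~\ref{c:rounds}, $\rho$ is a prefix of a sequence of rounds. Each
round whose principal transition is in $\rho$ contributes at most three
substitutions. At most one further round has started, and it contributes one.
So $\rho$ has at most $3\np+1$ substitutions.

\paragraph{The pointed machine.}
To account for the search for redexes we use the pointed machine of~\cite{ACGS}.
Its states are pairs $e_1\mid e_2$. Such a pair represents the crumble $c$ with
$e_1e_2=\es zc$, where $z$ is a reserved name. The machine starts from
$\es z{\tr t}\mid\epsilon$, and its transitions are
\[
\begin{array}{llll}
e_1\es xb\mid e_2 &\mach_a& e_1\es xd\mid e_2
 &\text{if }(b,e_2)\mapsto_a d\,e_2,\\
e_1\es xb\mid e_2 &\mach_{\sea}& e_1\mid\es xb\,e_2
 &\text{if no root rule applies to $(b,e_2)$.}
\end{array}
\]
By Proposition~\ref{p:harmony}.2 the right component is always evaluated, so the
machine never has to test this. Thus each $\mach_a$ is a transition of the
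represented crumble, while a search transition $\mach_{\sea}$ leaves that
crumble unchanged. Searches shorten $e_1$, and the machine stops only when $e_1$
is empty, in which case the crumble is evaluated. Therefore the executions of
the Open Crumble GLAM are exactly those of the pointed machine with the searches
erased.

\paragraph{Number of searches.}
Each search adds an entry to $e_2$, and nothing ever leaves $e_2$. So the number
of searches is at most the length of the last list $e_1e_2$. By
Lemma~\ref{l:translation}.3 and (B), this length starts at $|t|$ or less, and
grows by at most $|t|$ with each principal transition. Other transitions do not
change it. Hence there are at most $(\np+1)\cdot|t|$ searches.

\paragraph{Cost of single transitions.}
As usual, names and pointers fit in a memory word. Represent names by integers,
drawn from a counter, and bites by syntax trees. Keep $e_1$ as a linked list,
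accessed at its right end. Keep $e_2$ as an array indexed by names, which is
possible by (N); a cell is marked undefined when its name is created.

Selecting the transition takes a look at the head of a bite and at most one
array access. A search then moves one pointer, so it costs $O(1)$. A bite
consists of at most three outermost bodies and a constant number of further
nodes. Its size is therefore $O(|t|)$, by (B) and Lemma~\ref{l:translation}.3.
A transition other than a search copies at most one value and adds at most $|t|$
entries to $e_1$. A fresh copy takes one traversal, with a second array from old
names to new ones, updated on entering the scope of a binder and restored on
leaving it. So each of these transitions costs $O(|t|)$.

\paragraph{Total cost.}
There are at most $4\np+1$ transitions of cost $O(|t|)$, and at most
$(\np+1)\cdot|t|$ of cost $O(1)$. We have proved:

\begin{theorem}[Bilinearity]
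\label{t:bilinear}
For every term $t$, every execution $\rho:\tr t\mach^*c$ of the Open Crumble
GLAM has at most $3\np+1$ substitutions. It can be implemented on a RAM in time
$O((\np+1)\cdot|t|)$, including the search for redexes and their replacement in
the state. The same bounds hold for the pointed machine.
\end{theorem}

\section{The Closed Case}
\label{s:closed}

\paragraph{The Pif calculus and the Crumble GLAM.}
The \emph{Pif calculus} is the calculus of Sect.~\ref{s:calculus} with values in
place of fireballs, both in the root rules and in right contexts. A
\emph{$v$-environment} is an environment all of whose bites are practical
values. The \emph{Crumble GLAM} is the machine of Sect.~\ref{s:open} with
$v$-environments in place of evaluated environments, and with $x\in\dom e$ as
the side condition of substitutions. Its pointed version is obtained as before.

\begin{proposition}[Restriction to closed terms]
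\label{p:closed}
The two calculi have the same derivations from a closed term $t$, and the two
machines have the same executions from $\tr t$. So do their pointed versions.
\end{proposition}

\begin{corollary}[Implementation and bilinearity, closed case]
For closed $t$, Theorems~\ref{t:implementation} and~\ref{t:bilinear} hold for
the Crumble GLAM and the Pif calculus.
\end{corollary}

\section{Extensions}

\paragraph{Left-to-right evaluation.}
It is remarked in~\cite{ACGS} that the closed machine evaluates from left to
right if the translation is changed. Our proof covers this variant, on open
terms too. Take the frames $\hole t$, $v\hole$, $\ite\hole tu$ and the contexts
$L::=\hole\mid Lt\mid fL\mid\ite Ltu$. The proof of Lemma~\ref{l:calculus} is
symmetric. The other proofs use only three properties of frames, and all three
still hold: non-flat terms decompose uniquely, the hole is an immediate subterm
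that is not a body, and evaluation contexts are closed under $F\sigma_e$ when
$e$ is evaluated.

\paragraph{Call-by-need and strong evaluation.}
The round lemma depends on locality, and on bodies being left untouched until
they are called. Call-by-need machines lack the first property and strong
machines lack the second. We make no claim about them.

\section{Conclusions}

A crumbling machine never moves far from the image of the crumbling translation.
Read from left to right, clause~\eqref{T2} locates the next redex. Read from
right to left, it recognizes the resulting state as a translation again. These
two readings give the simulation and the count of substitutions in a single
induction, with no invariant about decoded contexts.

\begin{thebibliography}{99}
\bibitem{ABM} B.~Accattoli, P.~Barenbaum, and D.~Mazza.
Distilling abstract machines. ICFP 2014.

\bibitem{ACGS} B.~Accattoli, A.~Condoluci, G.~Guerrieri, and C.~Sacerdoti Coen.
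Crumbling abstract machines. PPDP 2019. Version with appendix:
arXiv:1907.06057.

\bibitem{SCAM} B.~Accattoli, A.~Condoluci, and C.~Sacerdoti Coen.
Strong call-by-value is reasonable, implosively. LICS 2021. arXiv:2102.06928.

\bibitem{AG} B.~Accattoli and G.~Guerrieri.
Implementing open call-by-value. FSEN 2017. arXiv:1701.08186.

\bibitem{AS} B.~Accattoli and C.~Sacerdoti Coen.
On the relative usefulness of fireballs. LICS 2015.

\bibitem{ASW} B.~Accattoli, C.~Sacerdoti Coen, and J.-H.~Wu.
Positive sharing and abstract machines. arXiv:2506.14131, 2025.

\bibitem{FSDF} C.~Flanagan, A.~Sabry, B.~F.~Duba, and M.~Felleisen.
The essence of compiling with continuations. PLDI 1993.

\bibitem{GL} B.~Gr\'egoire and X.~Leroy.
A compiled implementation of strong reduction. ICFP 2002.

\bibitem{KSF} F.~Kunze, G.~Smolka, and Y.~Forster.
Formal small-step verification of a call-by-value lambda calculus machine.
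APLAS 2018. arXiv:1806.03205.

\bibitem{LG} X.~Leroy and H.~Grall.
Coinductive big-step operational semantics.
\emph{Information and Computation} 207(2), 2009.

\bibitem{PR} L.~Paolini and S.~Ronchi Della Rocca.
Call-by-value solvability.
\emph{RAIRO Theoretical Informatics and Applications} 33(6), 1999.

\bibitem{PS} N.~Pizzo and C.~Sacerdoti Coen.
A reversible crumbling abstract machine for Plotkin's call-by-value.
arXiv:2605.09179, 2026.

\bibitem{Plotkin} G.~D.~Plotkin.
Call-by-name, call-by-value and the $\lambda$-calculus.
\emph{Theoretical Computer Science} 1(2), 1975.
\end{thebibliography}

\appendix
\section*{Technical Appendix}

\section{Comments on the Original Definitions}
\label{app:comments}

\paragraph{Substitutions.}
The displayed rules of the open machine in~\cite{ACGS} ask only for
$x\in\dom e$. The text below them, the proofs, and the code also ask that $e(x)$
be a practical value. We follow the latter.

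\paragraph{Applied constants.}
The rule $\lape$ of the calculus is displayed in~\cite{ACGS} with an arbitrary
argument. We require a fireball (a value in the Pif calculus), which makes the
strategy deterministic, as it is intended to be. Points 1--6 of
Theorem~\ref{t:implementation} carry over to the displayed rule, because our
steps are among its steps, and fireballs are still normal by the same proof.
Theorem~\ref{t:bilinear} does not mention the calculus. Only the passage from
derivations to executions needs the restriction, and it is false without it.
Indeed, for $\delta=\lambda y.yy$ the displayed rule gives
$\true\,(\delta\delta)\to\err$, whereas every state that the machine reaches
from this term reads back to $\true\,(\delta\delta)$.

\section{Proofs of Sect.~\ref{s:calculus} (calculus)}

\begin{proof}[Proof of Lemma~\ref{l:calculus}]
If $R\pl s$ is a fireball then so is $s$, by induction on $R$. A root redex has
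a practical head, so it is not a fireball. Hence fireballs are normal.

Uniqueness is by induction on the term. Values are normal. In an application, a
step must be in the argument if the argument is not a fireball. Otherwise it
must be in the head if the head is not a fireball, and at the root if both are
fireballs. In a conditional, a step must be in the head if the head is not a
fireball, and at the root otherwise. Finally, no two root rules have a common
redex.
\end{proof}

\section{Proofs of Sect.~\ref{s:crumbling} (translation)}

\begin{proof}[Proof of Lemma~\ref{l:translation}]\leavevmode
\begin{enumerate}
\item Let $d=(b,e)$. Neither $\is x{\rb b}$ nor $\sigma_e$ affects $F$, so
\[
\rb{(c\es xd)}=F\pl x\is x{\rb b}\sigma_e=F\pl{\rb b\sigma_e}=F\pl{\rb d}.
\]

\item We prove $\rb{\tr t}=t$ and $\fv{\tr t}\subseteq\fv t$ by induction on
$|t|$. For~\eqref{T1}, apply the induction hypothesis to the outermost bodies.
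For~\eqref{T2}, apply it to $F\pl x$ and $s$, and use Point 1 together with
$\fv{c\es xd}\subseteq(\fv c\setminus\{x\})\cup\fv d$. The inclusion
$\fv t\subseteq\fv{\tr t}$ follows because read-back creates no free variables.

\item Each use of~\eqref{T2} cuts an edge of the syntax tree of $t$, the one
above $s$, and adds one entry and one variable occurrence. No edge is cut twice,
since the variable left in place of $s$ is a value. Clause~\eqref{T1} adds
nothing, and $t$ has $|t|-1$ edges. This gives both bounds. The hole of a frame
is not in a body, so each body of $t$ reaches~\eqref{T1} unchanged and is
translated there. All bodies of $\tr t$ arise in this way.\qedhere
\end{enumerate}
\end{proof}

\section{Proofs of Sect.~\ref{s:open} (open case)}

\subsection{Harmony and Regularity}

\begin{proof}[Proof of Proposition~\ref{p:harmony}]\leavevmode
\begin{enumerate}
\item Practical values stay practical under substitution. If $x\notin\dom e$,
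then $x\sigma_e=x$. Otherwise $e=e_1\es xb\,e_2$ with $x\notin\dom{e_1}$. Then
$e(x)=b$ and $x\sigma_e=\rb{(b,e_2)}$, and $(b,e_2)$ satisfies~\eqref{E}.

\item Since $e$ is evaluated, $(b,e)$ is evaluated exactly when it
satisfies~\eqref{E}. Let $w$ be the head of $b$. There are three cases.
\begin{itemize}
\item \emph{$b$ is a practical value.} No rule applies, and~\eqref{E} holds.
\item \emph{$w$ is a variable and $e(w)$ is undefined or not a practical value.}
No rule applies. By Point 1, $w\sigma_e$ is a non-practical fireball, and the
argument of $b$, if any, reads back under $\sigma_e$ to a fireball. So
$\rb{(b,e)}$ is a non-practical fireball, and~\eqref{E} holds.
\item \emph{Otherwise.} Exactly one rule applies: a substitution if $w$ is a
variable, and a principal rule if it is not. By Point 1, $\rb w\sigma_e$ is a
practical value. If $b$ is a variable, the second half of~\eqref{E} fails. If
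$b$ is an application or a conditional, then $\rb{(b,e)}$ has a practical head,
and the first half fails.
\end{itemize}

\item By Point 2, a root rule applies to a crumble exactly when that crumble is
not evaluated and all its proper suffixes are. The rule is then unique. An
evaluated crumble has no suffix of this kind. Any other crumble has exactly one,
its shortest non-evaluated suffix.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:regular}]\leavevmode
\begin{enumerate}
\item The initial state is regular by Lemma~\ref{l:translation} and the choice
of its names. The free variables, exposed names, and bodies of a suffix are
among those of the whole crumble.

A transition replaces a suffix $(b,e)$ by some $d\,e$. A free variable of $d$ is
free in $b$ or in a value copied from $e$, so it lies in $\dom e\cup\fv t$. No
binder outside $b$ is removed. Hence the new state has its free variables in
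$\fv t$. Values have no exposed names, so the exposed names of $d$ are distinct
fresh names (for $\beta$) or are inherited from $b$ without duplication. This
gives (N). Every body of $d$ is a body of $(b,e)$, possibly renamed, which
gives (B).

\item Let $(b,e)\mapsto(b',e)$ replace the head $x$ by $w=e(x)$, where
$e=e_1\es xw\,e_2$. By~\eqref{S}, the free variables of $w$ are in
$\dom{e_2}\cup\fv t$, and so not in $\dom{e_1\es xw}$. Therefore
\[
x\sigma_e=\rb w\sigma_{e_2}=\rb w\sigma_e,
\]
and thus $\rb b\sigma_e=\rb{(b')}\sigma_e$. This settles the case where $(b,e)$
is the whole state. Otherwise the state is $c\es zb\,e$, with read-back
$\rb c\is z{\rb b}\sigma_e$. The substitution $\is z{\rb b}\sigma_e$ sends $z$
to $\rb b\sigma_e$ and any other variable $y$ to $y\sigma_e$. So it does not
change when $b$ is replaced by $b'$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The Round Lemma}
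\label{app:round}

\begin{proof}[Proof of Lemma~\ref{l:round}]
By Lemma~\ref{l:regular}, all states below and their suffixes are regular, and
substitutions preserve their read-back. We first note:
\begin{quote}
$(*)$ If $e_0$ is evaluated, then $(w,e_0)$ is evaluated or becomes so after one
$\subv$ transition.
\end{quote}
This follows from Proposition~\ref{p:harmony}.2, since $\subv$ is the only rule
that can apply, and it leaves a practical value. We now argue by induction on
$|u|$, for all $e$.

\medskip\noindent\emph{Case $u$ flat.}
The state is $(\bt u,e)$, where $\bt u$ is an application or a conditional. By
harmony, its transition is at the root. If the head is a variable, this
transition is $\subl$ or $\subi$, and it makes the head practical. Once the head
is practical, the next transition is a principal one, from a state $(b,e)$. The
argument of $b$, if any, reads back under $\sigma_e$ to a fireball, by
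Proposition~\ref{p:harmony}.1. So $\rb{(b,e)}$ is a root redex of the calculus,
with the same label. We compare the two results.
\begin{itemize}
\item \emph{Labels $\life$ and $\lape$.} The machine reaches $(\err,e)$, which
is evaluated and reads back to $\err$. The round is complete.
\item \emph{Labels $\lift$ and $\liff$.} By (B), the selected branch is some
$\tr s$. The machine reaches $\tr s\,e$, and the calculus reaches its read-back
$s\sigma_e$.
\item \emph{Label $\beta$.} By (B), the fresh copy of the head is some
$\lambda y.\tr s$. Let $w$ be the argument. The machine reaches
$\tr s\es yw\,e$. As $y$ does not occur in $e$,
\[
\rb{(b,e)}=(\lambda y.s\sigma_e)(\rb w\sigma_e)
\ \mapsto_\beta\ s\sigma_e\is y{\rb w\sigma_e}
=s\is y{\rb w}\sigma_e=\rb{(\tr s\es yw\,e)}.
\]
By $(*)$ and locality, the suffix $(w,e)$ is evaluated after at most one
$\subv$.
\end{itemize}
In the last two cases we have reached $\tr s\,e'e$ with $e'e$ evaluated. If $s$
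is not a value, the return property holds with $u'=s$. If $s$ is a value, then
by $(*)$ the whole state is evaluated after at most one more $\subv$.

\medskip\noindent\emph{Case $u=F\pl s$, with $s$ not a value.}
The state is $\tr{F\pl x}\,\es x{\tr s}\,e$.

Suppose first that $\tr s\,e$ is evaluated. Then the same state is the
translation of the smaller non-value $F\pl x$, followed by the evaluated
environment $\es x{\tr s}\,e$. The induction hypothesis gives the claim, since
that environment ends with $e$.

Suppose now that $\tr s\,e$ is not evaluated. By locality, the execution works
on this suffix until it is evaluated, if it ever is. By the induction hypothesis
for $s$, it begins there with a round $\tr s\,e\mach^+d\,e$, with some label
$a$, such that $s\sigma_e\to_a\rb d\sigma_e$. On the whole state, this round
ends in $c\,e$, where
\[
c=\tr{F\pl x}\,\es xd.
\]
By~\eqref{S} for $\tr u\,e$, we have
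$\fv F\subseteq\fv{\tr u}\subseteq\dom e\cup\fv t$. By~\eqref{S} for $c\,e$, no
name of $\{x\}\cup\dom d$ is then free in $F$. So $\rb c=F\pl{\rb d}$ by
Lemma~\ref{l:translation}.
\begin{enumerate}
\item \emph{Simulation.} By Proposition~\ref{p:harmony}.1, $F\sigma_e$ has one
of the forms $s_1\hole$, $\hole f$, or $\ite\hole{s_1}{s_2}$. Right contexts are
closed under these by definition. Hence
\[
\rb{(\tr u\,e)}=(F\sigma_e)\pl{s\sigma_e}
\ \to_a\ (F\sigma_e)\pl{\rb d\sigma_e}=\rb{(c\,e)}.
\]
\item \emph{Return.} If $d\,e$ is evaluated, take $u'=F\pl x$ and $e'=\es xd$.
Otherwise the induction hypothesis gives $d=\tr{s'}\,e'$, with $s'$ not a value
and $e'e$ evaluated. We have just checked the side condition of~\eqref{T2}, so
\[
c=\tr{F\pl x}\,\es x{\tr{s'}}\,e'=\tr{F\pl{s'}}\,e',
\]
and we take $u'=F\pl{s'}$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The Implementation Theorem}

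\begin{proof}[Proof of Theorem~\ref{t:implementation}]
Points 1, 3, and 4 are Lemma~\ref{l:translation}.2, Lemma~\ref{l:regular}, and
Proposition~\ref{p:harmony}.3.

For Point 2, extend an execution through $c\mach_a d$ to a maximal one. By
Corollary~\ref{c:rounds}, this transition belongs to a round that reads back to
a step with label $a$. The other transitions of the round preserve the
read-back, so that step is $\rb c\to_a\rb d$.

For Point 5, a final crumble is evaluated, so it reads back to a fireball, which
is normal by Lemma~\ref{l:calculus}. For Point 6, each substitution decreases
the number of suffixes whose bite has a variable as its head.

Points 1--3 turn an execution $\rho$ into a derivation of length $\np$.
Conversely, let $t\to^*u$ have length $n$. The rounds of a maximal execution
give a derivation from $t$ that is infinite or, by Point 5, ends in a normal
term. By Lemma~\ref{l:calculus}, the given derivation is a prefix of it. The
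first $n$ rounds form the required execution.
\end{proof}

\section{Proofs of Sect.~\ref{s:closed} (closed case)}

\begin{proof}[Proof of Proposition~\ref{p:closed}]
Every inert term has a free variable, found by following heads. So closed
fireballs are practical values. Right contexts bind no variable. Hence, in a
closed term, every subterm that a rule or a context requires to be a fireball is
closed, and it is a fireball exactly when it is a value. Steps preserve
closedness, so the two calculi have the same derivations from $t$.

Suffixes of a closed crumble are closed. If a closed crumble $(b,e)$
satisfies~\eqref{E}, then its read-back is a closed fireball, hence a practical
value, and so $b$ is a practical value. Conversely, \eqref{E} holds whenever $b$
is a practical value. Thus the environment $e$ of a closed crumble is evaluated
exactly when it is a $v$-environment. For such an $e$, the conditions
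``$x\in\dom e$'' and ``$e(x)$ is a practical value'' agree. So the two machines
have the same root transitions on closed crumbles. By (N), every crumble that
the open machine reaches from $\tr t$ is closed. The executions therefore
coincide, and so do those of the pointed machines, which are defined from the
same root transitions.
\end{proof}

\end{document}
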